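\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\M}{\mathbb{M}^2(\kappa)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Isoparametric surfaces in $\mathbb{E}(\kappa,\tau)$-spaces: a short proof]
{A short proof of the classification of isoparametric surfaces in
$\mathbb{E}(\kappa,\tau)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dom\'{\i}nguez-V\'azquez and Manzano classified the isoparametric surfaces,
the surfaces with constant principal curvatures and the homogeneous surfaces
of the spaces $\mathbb{E}(\kappa,\tau)$, $\kappa\neq4\tau^2$. We reprove their
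theorem directly from the structure equations. Two comparisons of degrees show
that the angle function is constant, and uniqueness for ordinary differential
equations then identifies the surface.
\end{abstract}

\maketitle

\section{Introduction}

A surface in a Riemannian $3$-manifold is isoparametric when, around each of
its points, all the parallel surfaces at small distance (zero included) have
constant mean curvature. It is homogeneous when it is an orbit of a Lie group
of ambient isometries. In space forms, by classical work of Levi-Civita, Segre
and Cartan, both properties amount locally to having constant principal
curvatures.

After the space forms, the most symmetric simply connected homogeneous
$3$-manifolds are those whose isometry group has dimension four. These are the
spaces $\E$ with $\kappa\neq4\tau^2$, which fiber with bundle curvature $\tau$
over the $2$-dimensional space form $\M$. Dom\'{\i}nguez-V\'azquez and Manzano
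showed that the three properties remain equivalent in these spaces. The aim of
this note is to give a simpler proof of their result. Surfaces are smooth and
connected, and need not be complete.

\begin{theorem}[{\cite[Theorem~1.1]{DM}}]\label{thm:main}
If $\kappa\neq4\tau^2$, then these four conditions on a surface $\Sigma$
immersed in $\E$ are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is an open piece of a homogeneous surface;
\item $\Sigma$ is isoparametric;
\item the principal curvatures of $\Sigma$ are constant;
\item up to an ambient isometry, $\Sigma$ is an open piece of
 \begin{enumerate}[label=(\alph*)]
 \item the vertical cylinder over a complete curve in $\M$ with constant
 geodesic curvature, or
 \item a slice $\M\times\{t_0\}$, where $\tau=0$, or
 \item a parabolic helicoid $P_{H,\kappa,\tau}$, where $4H^2+\kappa<0$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

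In~\cite{DM}, the implication (ii)$\Rightarrow$(iii) is proved by solving the
Jacobi equation explicitly and differentiating an identity for the determinant
of the solutions. For (iii)$\Rightarrow$(iv), an analysis of several cases
leads to surfaces with vanishing Abresch--Rosenberg differential. These are
then classified by combining a theorem of Abresch and Rosenberg~\cite{AR} with
Daniel's sister correspondence~\cite{Dan}. We know of no other proof of the
whole theorem. The isoparametric surfaces with $\tau=0$ are also covered by
later work on products of space forms, again by means of Jacobi fields;
see~\cite{CLY} and the references there. The preprint~\cite{FMS} on constant
principal curvatures in metric Lie groups refers to~\cite{DM} for the
spaces~$\E$.

Our proof uses no Jacobi fields, no holomorphic differential, no sister
correspondence and no earlier classification of surfaces. It passes through a
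fifth condition, on the vertical component $\nu$ of the unit normal:
\begin{enumerate}[label=(\roman*),start=5]
\item \emph{the mean curvature $H$ and the angle function $\nu$ of $\Sigma$
are constant.}
\end{enumerate}
Condition (i) implies (ii) and (iii) in every ambient manifold, because a group
which is transitive on a surface is also locally transitive on its nearby
parallel surfaces. In Section~\ref{sec:preliminaries} we prove
(v)$\Rightarrow$(iv)$\Rightarrow$(i): under (v) the shape operator is a
function of the normal, so one normal vector determines the surface. In
Section~\ref{sec:cpc} we prove (iii)$\Rightarrow$(v). The main new observation
is that the shape operator is parallel along a natural vector field $W$, and
that $W(W(\nu))$ is then a polynomial in $\nu$ in two ways, one of degree $7$
and one of degree $5$. In Section~\ref{sec:iso} we obtain
(ii)$\Rightarrow$(v) from three scalar consequences of the Riccati equation.
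Neither of the last two arguments separates cases according to $\kappa$,
$\tau$, $H$ or $\nu$.

Several ideas come from earlier work. Condition (v) was studied by Espinar and
Rosenberg~\cite{ER} through the Abresch--Rosenberg differential, and its
equivalence with (i)--(iv) is pointed out in~\cite{DM}. Our treatment of it
uses the classical uniqueness argument for surfaces with prescribed
fundamental data (cf.~\cite{Dan}). Identity~\eqref{eq:first} below is a
frame-free form of an identity in~\cite[\S3]{DM}, and the plan of extracting a
quartic equation from three normal derivatives of $H$ is that
of~\cite[\S4]{DM}. Differentiating the Riccati equation repeatedly is a known
technique in the subject, see for instance~\cite{GTY}.

\section{Preliminaries}\label{sec:preliminaries}

Put $c=\kappa-4\tau^2\neq0$. We need the following standard facts about the
ambient space, see~\cite{Dan}. The fibers of the Riemannian submersion
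$\pi\colon\E\to\M$ are tangent to a unit Killing field $\xi$. In terms of the
cross product $\wedge$, the Levi-Civita connection $\overline\nabla$ and the
curvature tensor
$\overline R(X,Y)=[\overline\nabla_X,\overline\nabla_Y]-\overline\nabla_{[X,Y]}$
satisfy
\begin{gather}
\overline\nabla_X\xi=\tau X\wedge\xi,\label{eq:xi}\\
\langle\overline R(X,Y)Z,V\rangle
=\tau^2\langle X\wedge Y,V\wedge Z\rangle
+c\,\langle X\wedge Y,\xi\rangle\langle V\wedge Z,\xi\rangle.\label{eq:R}
\end{gather}
Hence the Ricci tensor is
$(2\tau^2+c)\langle X,Y\rangle-c\langle X,\xi\rangle\langle Y,\xi\rangle$.
The group $G$ of isometries preserving $\xi$ and the orientation is transitive
on $\E$ and contains all rotations about the fibers. It is therefore transitive
on the unit vectors that make a given angle with $\xi$.

Let $\Sigma$ be an immersed surface. After passing to a double cover if
necessary, it has a unit normal $N$. We write $\nabla$ for its connection, $K$
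for its Gaussian curvature, $A=-\overline\nabla N$ for its shape operator and
$H=\frac12\tr A$. The rotation $Jv=v\wedge N$ of the tangent planes is
parallel. Decompose $\xi=T+\nu N$ with $T$ tangent, so that $\|T\|^2=1-\nu^2$,
and set
\[
S=A+\tau J,\qquad B=A-HI,\qquad W=BT.
\]
The operator $B$ is symmetric and trace-free; let $\pm\rho$ be its eigenvalues.
Then $B^2=\rho^2I$, and $JB=-BJ$ is symmetric and trace-free as well. Note also
that $\det S=\det A+\tau^2$. The tangent and normal parts of~\eqref{eq:xi} are
\begin{equation}\label{eq:T}
\nabla_vT=\nu Sv,\qquad v(\nu)=-\langle Sv,T\rangle.
\end{equation}
By~\eqref{eq:R}, the Gauss equation and the contracted Codazzi equation are
\begin{equation}\label{eq:GC}
K=\det S+c\nu^2,\qquad \dv A=2\nabla H+c\nu T,
\end{equation}
where $\dv A=\sum_i(\nabla_{e_i}A)e_i$ in an orthonormal frame. If $H$ is
constant, it follows that
\begin{equation}\label{eq:div}
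\dv B=c\nu T,\qquad
\dv W=\langle\dv B,T\rangle+\nu\tr(BS)=\nu\bigl(c(1-\nu^2)+2\rho^2\bigr).
\end{equation}

The surfaces listed in (iv) are properly embedded. Let us check that they
satisfy~(v).
\begin{itemize}
\item \textbf{Vertical cylinders.} For any $H\in\mathbb R$, let
$\Gamma\subset\M$ be a complete curve of geodesic curvature $2H$. Then
$\pi^{-1}(\Gamma)$ has $\nu=0$. Its mean curvature is $H$, as the fibers of
$\pi$ are geodesics.

\item \textbf{Slices.} If $\tau=0$, then $\M\times\{t_0\}$ has $H=0$ and
$\nu^2=1$.

\item \textbf{Parabolic helicoids.} Let $4H^2+\kappa<0$, and put
$k=\sqrt{-\kappa}$ and $\nu_H=\sqrt{(4H^2+\kappa)/c}$. Here $\E$ is the
half-space $\{y>0\}$ of $\mathbb R^3$ with the metric
\[
\frac{\df x^2+\df y^2}{k^2y^2}+\Bigl(\df z+\frac{2\tau}{k^2y}\,\df x\Bigr)^2,
\]
and $P_{H,\kappa,\tau}$ is defined as the graph $z=a\log y$, with
$a=2H/(k^2\nu_H)$. The fields $E_1=ky\,\partial_x-\frac{2\tau}{k}\partial_z$,
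$E_2=ky\,\partial_y$ and $\xi=\partial_z$ are orthonormal, and their
divergences are $0$, $-k$ and $0$. The gradient of $a\log y-z$ is
$\frac{2\tau}{k}E_1+akE_2-\xi$, which has constant length $1/\nu_H$ and
divergence $-ak^2$. With the normal in this direction, the graph has
$\nu=-\nu_H$ and mean curvature $\frac12ak^2\nu_H=H$.
\end{itemize}

\begin{proposition}\label{prop:angle}
A surface with constant $H$ and $\nu$ is congruent to an open piece of one of
these examples, and all the examples are homogeneous.
\end{proposition}

\begin{proof}
If $\nu^2=1$, then $T=0$, and~\eqref{eq:T} gives $S=0$. The skew-symmetric part
of $S$ is $\tau J$, so $\tau=0$ and $\Sigma$ lies in a slice. Slices are
clearly homogeneous.

Suppose that $\nu^2<1$. The second equation in~\eqref{eq:T} determines $AT$.
Since $A$ is symmetric with trace $2H$, we get
\begin{equation}\label{eq:A}
AT=\tau JT,\qquad AJT=\tau T+2HJT.
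\end{equation}
Thus $\rho^2=H^2+\tau^2$ and $W=\tau JT-HT$, so that $\dv W=-2\rho^2\nu$
by~\eqref{eq:T}. Comparison with~\eqref{eq:div} yields
\[
\nu\bigl(c(1-\nu^2)+4H^2+4\tau^2\bigr)=0.
\]
If $\nu\neq0$, this forces $c<0$ and $4H^2+\kappa=c\nu^2<0$, and we choose the
sign of $N$ so that $\nu=-\nu_H$. So there is always an example $\Sigma_0$ with
the same $H$ and $\nu$ as $\Sigma$: a cylinder if $\nu=0$, and a parabolic
helicoid otherwise.

Take any $p\in\Sigma$ and $p_0\in\Sigma_0$, and an element $g\in G$ carrying
the normal of $\Sigma$ at $p$ to the normal of $\Sigma_0$ at $p_0$. We claim
that $g(\Sigma)\subset\Sigma_0$. Both surfaces satisfy~\eqref{eq:A}. As
$T=\xi-\langle\xi,N\rangle N$ and $JT=\xi\wedge N$, these formulas express the
shape operator as a smooth function $A_N$ of the nonvertical unit vector $N$.
Hence, on either surface, a geodesic $\gamma$ and the normal along it solve the
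same system of ordinary differential equations
\[
\overline\nabla_{\dot\gamma}\dot\gamma
=\langle A_N\dot\gamma,\dot\gamma\rangle N,\qquad
\overline\nabla_{\dot\gamma}N=-A_N\dot\gamma .
\]
If the surfaces share a point and the normal there, they therefore share the
short geodesics issuing from that point and the normals along them. So the set
of points of $\Sigma$ which $g$ maps into $\Sigma_0$ with matching normals is
open. It contains $p$, and it is closed because $\Sigma_0$ is properly
embedded. This proves the claim.

Finally, take $\Sigma=\Sigma_0$ and apply the claim to $g$ and $g^{-1}$. It
shows that the closed subgroup of $G$ preserving $\Sigma_0$ is transitive on
$\Sigma_0$.
\end{proof}

\section{Surfaces with constant principal curvatures}\label{sec:cpc}

\begin{proposition}\label{prop:cpc}
If the principal curvatures of $\Sigma$ are constant, then so is $\nu$.
\end{proposition}

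\begin{proof}
The functions $H$, $\rho^2$ and $d=\det S$ are constant. As $\Sigma$ is
connected, it is enough to show that $\nu$ takes finitely many values. If
$\rho=0$, then $\nu T=0$ by~\eqref{eq:div}, so $\nu\in\{0,\pm1\}$.

Let $\rho\neq0$, and take a local orthonormal frame $e_1$, $e_2=Je_1$ with
$Be_1=\rho e_1$ and $Be_2=-\rho e_2$. Write $\nabla_ve_i=\omega(v)Je_i$ and
$Z=\omega(e_1)e_2-\omega(e_2)e_1$. Then
\[
\omega(v)=\langle Z,Jv\rangle,\qquad K=-\df\omega(e_1,e_2)=\dv Z,\qquad
\nabla_vB=2\omega(v)JB.
\]
The last formula gives $\dv B=-2BZ$. Applying $B$ to the first equation
in~\eqref{eq:div}, we obtain
\begin{equation}\label{eq:Z}
-2\rho^2Z=c\nu W.
\end{equation}
We use this relation twice. First, its divergence is
$-2\rho^2K=c\,W(\nu)+c\nu\dv W$. By~\eqref{eq:GC} and~\eqref{eq:div}, this says
that
\begin{equation}\label{eq:first}
W(\nu)=f(\nu),\qquad\text{where }
f(t)=ct^4-(c+4\rho^2)t^2-\frac{2\rho^2d}{c}.
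\end{equation}

Second, \eqref{eq:Z} gives $\omega(W)=\langle Z,JW\rangle=0$, and hence
$\nabla_WB=0$. So the symmetric operator
\[
L=SB=\rho^2I+HB+\tau JB
\]
satisfies $\nabla_WL=0$. It has trace $2\rho^2$ and determinant $-\rho^2d$, so
$L^2=2\rho^2L+\rho^2d\,I$. With $v=W$, the equations~\eqref{eq:T} read
\[
\nabla_WT=\nu LT,\qquad f(\nu)=-\langle LT,T\rangle.
\]
Differentiating the second of them along $W$, we find
\[
f'(\nu)f(\nu)=-2\nu\langle L^2T,T\rangle
=2\rho^2\nu\bigl(2f(\nu)-d\,(1-\nu^2)\bigr).
\]
The left-hand side is a polynomial in $\nu$ with leading term $4c^2\nu^7$,
while the right-hand side has degree $5$. All coefficients are constant, so
$\nu$ takes at most seven values.
\end{proof}

\section{Isoparametric surfaces}\label{sec:iso}

\begin{proposition}\label{prop:iso}
If $\Sigma$ is isoparametric, then $\nu$ is constant.
\end{proposition}

\begin{proof}
The assertion is local. Let $r$ be the signed distance to a small piece of
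$\Sigma$, defined on an open set foliated by parallel surfaces. We extend $N$
as the gradient of $r$, and $A$, $B$, $H$, $\rho^2$, $J$, $T$, $\nu$ leaf by
leaf. By hypothesis, $H$ is a smooth function of $r$ alone. Set
\[
s=\|T\|^2=1-\nu^2,\qquad \alpha=\langle BT,T\rangle,\qquad
\beta=\langle BT,JT\rangle,
\]
and observe that
\begin{equation}\label{eq:norm}
\alpha^2+\beta^2=\|BT\|^2\|T\|^2=\rho^2s^2.
\end{equation}

A prime will now denote $\overline\nabla_N$. Since $N'=0$,
equation~\eqref{eq:xi} gives $\nu'=0$ and $T'=-\tau JT$; in particular $s'=0$.
By~\eqref{eq:R}, the Riccati equation $A'=A^2+\overline R(\cdot,N)N$ of the
parallel surfaces takes the form
\[
H'I+B'=(H^2+\rho^2+\tau^2)I+2HB+c\,\langle\,\cdot\,,JT\rangle JT.
\]
Its trace gives $H'$, and its trace-free part is
$B'=2HB+c\,\langle\,\cdot\,,JT\rangle JT-\frac c2sI$. We insert the latter into
$(\rho^2)'=\tr(BB')$ and
$\alpha'=\langle B'T,T\rangle+2\langle BT,T'\rangle$. The three resulting
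equations are
\begin{equation}\label{eq:three}
\begin{aligned}
\rho^2&=H'-H^2-\tau^2-\tfrac c2s,\\
c\alpha&=4H\rho^2-(\rho^2)',\\
2\tau\beta+\tfrac c2s^2&=2H\alpha-\alpha'.
\end{aligned}
\end{equation}

Let $\mathcal P_j$ be the space of functions that can be written as
$\sum_{i=0}^j u_i(r)s^i$ with smooth $u_i$. It is stable under multiplication
by $H$ and, because $s'=0$, under the prime. Reading~\eqref{eq:three} from top
to bottom, we see that $\rho^2$, $\alpha$ and $2\tau\beta+\frac c2s^2$ belong
to $\mathcal P_1$. Together with~\eqref{eq:norm}, this gives
\[
(2\tau\beta)^2-\tfrac{c^2}{4}s^4\in\mathcal P_3
\qquad\text{and}\qquad
(2\tau\beta)^2=4\tau^2(\rho^2s^2-\alpha^2)\in\mathcal P_3.
\]
Subtracting, we get $s^4\in\mathcal P_3$. On the leaf $r=0$, the function
$s=1-\nu^2$ is therefore a root of a monic quartic with constant coefficients,
and $\nu$ is constant by continuity.
\end{proof}

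Each of (ii) and (iii) includes the constancy of $H$, so
Propositions~\ref{prop:cpc} and~\ref{prop:iso} show that each of them implies
(v). With Proposition~\ref{prop:angle}, this completes the proof of
Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{AR} U.~Abresch, H.~Rosenberg, \emph{A Hopf differential for constant
mean curvature surfaces in $\mathbb S^2\times\mathbb R$ and
$\mathbb H^2\times\mathbb R$}, Acta Math. \textbf{193} (2004), 141--174.

\bibitem{CLY} J.~Chen, X.~Liu, W.~Yang, \emph{Isoparametric submanifolds in
products of space forms}, arXiv:2609.37739.

\bibitem{Dan} B.~Daniel, \emph{Isometric immersions into $3$-dimensional
homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{DM} M.~Dom\'{\i}nguez-V\'azquez, J.~M.~Manzano, \emph{Isoparametric
surfaces in $\mathbb E(\kappa,\tau)$-spaces}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) \textbf{22} (2021), 269--285. Numbering as in arXiv:1803.06154.

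\bibitem{ER} J.~M.~Espinar, H.~Rosenberg, \emph{Complete constant mean
curvature surfaces in homogeneous spaces}, Comment. Math. Helv. \textbf{86}
(2011), 659--674; arXiv:0903.2439.

\bibitem{FMS} T.~A.~Ferreira, F.~Manfio, J.~P.~dos Santos, \emph{Surfaces with
constant principal curvatures in three-dimensional metric Lie groups},
arXiv:2612.18890.

\bibitem{GTY} J.~Ge, Z.~Tang, W.~Yan, \emph{A filtration for isoparametric
hypersurfaces in Riemannian manifolds}, J. Math. Soc. Japan \textbf{67}
(2015), 1179--1212; arXiv:1102.1126.

\end{thebibliography}

\end{document}
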